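\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathcal M}
\newcommand{\PP}{\mathcal P}
\newcommand{\dist}{\mathcal D}
\newcommand{\Supp}{\mathsf{Supp}}
\newcommand{\act}[1]{\mathsf{#1}}
\newcommand{\para}[1]{\smallskip\noindent{\em #1}}

\begin{document}
\title{{\bf Controlling a Population of Stochastic Games}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider populations of identical agents, each of which is a copy of a finite two-player stochastic game. In every round a controller broadcasts one action, an adversary responds for each agent, and the agents move independently at random. The population control problem asks whether the controller can bring all agents to a target state, whatever the size of the population. It is known to be EXPTIME-complete in the absence of randomness, and also in the absence of an adversary.

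We show that the problem is undecidable when both are present, for almost-sure and for positive winning. This holds even for games with a single random transition and a single adversarial transition, and the smallest uncontrollable population has no computable bound. We also settle decidability for two weaker adversaries: one that must broadcast its response, and one that responds for each agent without seeing the others. Against both, almost-sure winning remains undecidable, whereas positive winning is decidable.
\end{abstract}

\section{Introduction}

Some systems consist of many copies of one small device, and can be influenced only through signals that reach all copies at once. A colony of cells exposed to a chemical is the standard example. The number of copies is large and not known in advance, which leads to a parameterized form of the synthesis problem: decide whether, for every $N$, a controller can drive $N$ agents to a target state by broadcasting actions.

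The agents need not react to an action in the same way, and there are two established models of this variability. In the first, an adversary chooses the reaction of each agent. Bertrand, Dewaskar, Genest, Gimbert, and Godbole~\cite{BDG19} proved that the control problem is then EXPTIME-complete, and that if some population is uncontrollable, then so is one of doubly exponential size. In the second, the reactions are independent random events and the controller has to succeed with probability~$1$. Colcombet, Fijalkow, and Ohlmann~\cite{CFO21} proved decidability. The problem is EXPTIME-hard by~\cite{MST19}, and Gimbert, Mascle, and Totzke~\cite{GMT24} established the matching upper bound.

An agent that is subject both to noise and to unknown influences is a stochastic game. As pointed out by Doyen~\cite{Doy22}, the results on finite populations cover an adversary or randomness, but not their combination. To the best of our knowledge, decidability of the combined problem has remained open. There are reasons to expect a positive answer. The agents never interact, removing an agent can only help the controller, and in the continuous model of~\cite{Doy22}, where the control is local, adding an adversary does not even raise the complexity.

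In this paper we show that the combined problem is undecidable. We construct games in which either the controller wins with probability~$1$ for all $N$, or he wins with probability~$0$ for all large $N$, and no algorithm can tell which is the case. One fair coin and one binary choice of the adversary suffice. Removing either of them gives an instance of a problem in EXPTIME.

Our reduction resembles the way in which spoiling strategies are built in~\cite{Doy22}. There the adversary owns a finite team of tokens and has to put them back into use forever, since spending them would exhaust the team. The accounting is done by a \emph{substitution game}, in which a token may pass its turn, but only a limited number of times, and this limit yields a bound on the size of the team. Our gadget also limits passing. The controller offers a token, and a distinguished token of the adversary either accepts or passes. Passing is free if the offer was empty, and costs one member of the team otherwise. Hence the controller gains nothing from empty offers, and the adversary can refuse only finitely many real ones. The two players are thereby led to move exactly one token at a time, and the team can be recycled forever precisely when a counter machine has an infinite run.

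The gadget relies on an adversary who sees the whole population, so we also ask what happens with weaker adversaries. Almost-sure winning is undecidable even if the adversary has to broadcast one response to all agents, and even if each agent has its own adversary that sees no other agent. Positive winning is decidable in both cases. For the second case we use a tool of~\cite{Doy22}, the subset construction over selectors.

\para{Applications and Related Works.}
Population control was motivated by experiments on yeast~\cite{BDG19}. Its adversarial version is also the basis of the algorithms for explorable automata~\cite{HIK26}. Our results show that algorithms of this kind cannot be extended to arbitrary stochastic agents facing an adversary.

Populations whose agents communicate are known to simulate counter machines~\cite{AAE08}. Such simulations use interactions between agents, which are not available here. Several ingredients of our constructions come from earlier work. Testing that a state holds at most one token by splitting its content, and isolating a token by repeated coin tosses, are adapted from~\cite{BDG19,CFO21,GMT24}. Running a counter machine on a finite budget is a standard device for lossy machines~\cite{May03}. Comparing the answers of two agents that receive adjacent hidden inputs goes back to distributed synthesis~\cite{PR79,PR90}.

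\section{Definitions}

We write $\dist(S)$ for the set of probability distributions on a finite set $S$, and $\Supp(\mu)$ for the support of $\mu\in\dist(S)$.

\para{Stochastic games.}
A \emph{game} $\G=\langle Q,A,B,\delta,q_0,f\rangle$ has a finite set $Q$ of states, finite sets $A$ and $B$ of actions for player~$1$ (the controller) and player~$2$ (the adversary), and a transition function $\delta:Q\times A\times B\to\dist(Q)$. The initial state is $q_0$, and the target $f\neq q_0$ is absorbing. The game is \emph{deterministic} if every $\delta(q,a,b)$ is a Dirac distribution.

We describe a game by listing the moves caused by each action of player~$1$. We write $p\mapsto q$ for a deterministic move, $p\mapsto q\oplus q'$ for a fair coin, and $p\mapsto q\mid q'$ for a binary choice of player~$2$. An action \emph{keeps} $p$ if it has the move $p\mapsto p$. Every action keeps $f$. If no move is listed for a state $p\neq f$, then the action is \emph{undefined} at $p$ and leads from $p$ to an absorbing state $\bot\neq f$.

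\para{Populations.}
For $N\geq1$, the game $\G^N$ is played with $N$ tokens, all initially in $q_0$. A \emph{configuration} is a tuple $c\in Q^N$. In each round player~$1$ chooses $a\in A$, and then player~$2$ chooses $(b_1,\dots,b_N)\in B^N$. Each token $i$ moves according to $\delta(c(i),a,b_i)$, independently of the others. A \emph{history} is a sequence $c_0a_1c_1\dots a_jc_j$ obtained in this way, and a \emph{play} is an infinite such sequence. The \emph{local history} of token $i$ is $c_0(i)a_1c_1(i)\dots a_jc_j(i)$.

\para{Strategies.}
A strategy $\sigma$ of player~$1$ maps histories to $\dist(A)$. A strategy $\tau$ of player~$2$ maps a history and an action $a\in A$ to $\dist(B^N)$. A strategy is \emph{pure} if it uses only Dirac distributions. We distinguish three kinds of adversary.
\begin{itemize}
\item A \emph{global} adversary may use every strategy. This is the adversary of~\cite{BDG19}.
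\item A \emph{uniform} adversary plays only tuples of the form $(b,\dots,b)$.
\item A \emph{local} adversary draws the actions $b_i$ independently from distributions $\tau_i(h_i,a)\in\dist(B)$, where $h_i$ is the local history of token $i$. The functions $\tau_1,\dots,\tau_N$ may differ.
\end{itemize}

\para{Winning modes.}
The objective of player~$1$ is to reach the configuration $f^N=(f,\dots,f)$. He is \emph{almost-sure} (resp., \emph{positive}) winning in $\G^N$ against a kind of adversary if he has a strategy that reaches $f^N$ with probability~$1$ (resp., with positive probability) against all strategies of that kind. The \emph{control problem}, for a given mode and kind of adversary, asks whether player~$1$ is winning in $\G^N$ for all $N\geq1$.

A strategy of player~$2$ \emph{surely spoils} if no play compatible with it reaches $f^N$. If player~$2$ surely spoils with $N$ tokens, then she does so with more tokens, by ignoring the additional ones.

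If $\G$ is deterministic and the adversary is global, then $\G^N$ is a finite turn-based reachability game without randomness. Either player~$1$ has a pure strategy under which all plays reach $f^N$, and we simply say that he \emph{wins}, or player~$2$ has a pure strategy that surely spoils. We use the following result.

\begin{theorem}[\cite{BDG19}]\label{thm:known}
Deciding, given a deterministic game $\G$, whether player~$1$ wins $\G^N$ for all $N\geq1$ is EXPTIME-complete.
\end{theorem}

\para{Overview of the results.}
The table gives the status of the six control problems. We treat the two decidable cases in Section~\ref{sec:pos}, and the four undecidable ones in Section~\ref{sec:as}. The main result is Theorem~\ref{thm:main}.

\begin{center}
\begin{tabular}{l|c|c}
Adversary & Almost-sure & Positive\\\hline
global & $\Pi^0_1$-complete (Theorem~\ref{thm:main}) & $\Pi^0_1$-complete (Theorem~\ref{thm:main})\\
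uniform & $\Pi^0_1$-complete (Theorem~\ref{thm:uniform}) & in PTIME (Theorem~\ref{thm:pos})\\
local & undecidable (Theorem~\ref{thm:local}) & in 2EXPTIME, EXPTIME-hard (Theorem~\ref{thm:pos})
\end{tabular}
\end{center}

\section{Positive Winning against Restricted Adversaries}\label{sec:pos}

A uniform adversary cannot separate two tokens, and with positive probability chance does not separate them either. Let $X_0=\{f\}$ and
\[
X_{j+1}=X_j\cup\{q\mid\exists a\in A\cdot\forall b\in B:\Supp(\delta(q,a,b))\cap X_j\neq\emptyset\}.
\]
The set $X=\bigcup_jX_j$ is the usual positive attractor of $f$.

\begin{lemma}\label{lem:uniform-pos}
For every $N\geq1$, player~$1$ is positive winning in $\G^N$ against a uniform adversary if and only if $q_0\in X$.
\end{lemma}

\begin{proof}
Suppose that all tokens are in the same state $q\in X_{j+1}\setminus X_j$, and that player~$1$ plays an action witnessing $q\in X_{j+1}$. Whatever the response $(b,\dots,b)$, with positive probability all tokens move to the same state of $X_j$. By induction player~$1$ is positive winning if $q_0\in X$. If $q_0\notin X$, then player~$2$ can answer every action so that token~$1$ stays outside $X$.
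\end{proof}

Against a local adversary, we replace each token by the set of states in which it may be. Following~\cite{Doy22}, a \emph{selector} is a function $\alpha:Q\to B$. The \emph{subset construction} $\PP(\G)$ is the following deterministic game. Its states are the nonempty subsets of $Q\setminus\{f\}$, together with an absorbing target $F$, and its initial state is $\{q_0\}$. Player~$1$ chooses $a\in A$, and player~$2$ chooses a selector $\alpha$. The successor of a set $s$ is
\[
\bigcup_{q\in s}\Supp(\delta(q,a,\alpha(q)))
\]
if this union does not contain $f$, and it is $F$ otherwise.

\begin{lemma}\label{lem:local-pos}
For every $N\geq1$, player~$1$ is positive winning in $\G^N$ against a local adversary if and only if he wins $\PP(\G)^N$ against a global adversary.
\end{lemma}

\begin{proof}
Suppose that player~$1$ does not win $\PP(\G)^N$, and fix a pure strategy of player~$2$ that surely spoils. As the game is deterministic, the selector that this strategy assigns to token $i$ in round $j$ is a function $\alpha_i(a_1\dots a_j)$ of the actions of player~$1$. In $\G^N$, let $\tau_i$ play $\alpha_i(a_1\dots a_j)(q)$ in round $j$ when token $i$ is in state $q$. This strategy is local. Let $(s_1,\dots,s_N)$ be the configuration of $\PP(\G)^N$ after the same actions. By induction on the rounds, token $i$ is in a state of $s_i$ whenever $s_i\neq F$. In every round some $s_i$ differs from $F$, so $f^N$ is never reached.

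Conversely, suppose that player~$1$ wins $\PP(\G)^N$ with a pure strategy $\sigma^*$. In $\G^N$, let him play every action with probability $1/|A|$ in every round, and fix local strategies $\tau_1,\dots,\tau_N$. Call a local history \emph{possible} for $i$ if each of its moves has positive probability under $\tau_i$, given the preceding local history and the action of player~$1$.

We build a play of $\PP(\G)^N$ compatible with $\sigma^*$ and maintain the following data, where $w$ is the sequence of actions played so far and $(s_1,\dots,s_N)$ is the current configuration. If $s_i\neq F$, then for each $q\in s_i$ we have a local history $h_{i,q}$ that is possible for $i$, has actions $w$, and ends in $q$. If $s_i=F$, then we have such a history ending in $f$. When $\sigma^*$ plays $a$, we give each token $i$ with $s_i\neq F$ a selector satisfying $\alpha_i(q)\in\Supp(\tau_i(h_{i,q},a))$ for all $q\in s_i$. Every state in the resulting union is then the last state of a possible extension of some $h_{i,q}$, so the data can be updated. A history ending in $f$ is extended by staying in $f$.

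The play reaches $F^N$. At that point we have $N$ possible local histories with the same actions, all ending in $f$. By independence, they form a history of $\G^N$ with positive probability.
\end{proof}

The set $X$ is computable in polynomial time, and $\PP(\G)$ in exponential time. If $\G$ is deterministic, then the reachable part of $\PP(\G)$ consists of singletons and $F$, and has the same moves as $\G$. With Theorem~\ref{thm:known} we obtain the following.

\begin{theorem}\label{thm:pos}
The positive control problem is in PTIME for uniform adversaries. For local adversaries it is in 2EXPTIME and is EXPTIME-hard.
\end{theorem}

\section{Almost-Sure Winning}\label{sec:as}

We begin with a reduction from counter machines, which also settles positive winning against a global adversary. We then reduce it to one coin and one choice, and finally turn to local adversaries.

\subsection{Global and uniform adversaries}\label{sec:global}

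A \emph{transfer machine} $\M$ has a finite set $L$ of locations, among them an initial location $\ell_0$ and an exit $\ell_e$, and a finite set $C$ of counters, among them a \emph{reserve} $r$. Each location $\ell\neq\ell_e$ carries one instruction $(x,y,\ell',\ell'')\in C^2\times L^2$, which means
\begin{center}
if $x=0$ then go to $\ell''$, else move one unit from $x$ to $y$ and go to $\ell'$.
\end{center}
On \emph{input} $m$, the machine starts in $\ell_0$ with $r=m$ and all other counters equal to $0$. It \emph{stops} if it reaches $\ell_e$.

Recall that it is $\Sigma^0_1$-complete to decide whether a deterministic two-counter machine halts when started with both counters at~$0$~\cite{Min67}.

\begin{lemma}\label{lem:machine}
From a two-counter machine $P$ one can compute a transfer machine $\M$ such that, if $P$ does not halt, then $\M$ stops on every input, and if $P$ halts, then $\M$ stops on only finitely many inputs.
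\end{lemma}

\begin{proof}
The counters of $\M$ are the two counters of $P$, the reserve $r$, and a counter $s$. The initial location is that of $P$. For each non-halting location $p$ of $P$ we use two locations $p$ and $\hat p$, and $p$ carries $(r,s,\hat p,\ell_e)$. If $P$ increments $c$ at $p$ and goes to $p'$, then $\hat p$ carries $(r,c,p',\ell_e)$. If $P$ goes to $p''$ when $c=0$, and otherwise decrements $c$ and goes to $p'$, then $\hat p$ carries $(c,s,p',p'')$. The halting location $p$ of $P$ carries $(s,s,p,p)$, and thus loops forever.

Each simulated step of $P$ takes one or two units from $r$, and $r$ is never refilled. If $P$ does not halt, then $\M$ eventually finds $r$ empty and stops. If $P$ halts after $k$ steps, then $\M$ enters the final loop on every input $m\geq2k$.
\end{proof}

\para{The game $\G_\M$.}
Each counter of $\M$ is a state, and its value is represented by the number of tokens in that state. The initial state is $r$. The \emph{leader states} are the locations $\ell\in L$ and three copies $\ell^?,\ell^+,\ell^-$ of each $\ell\neq\ell_e$. A token in a leader state is a \emph{leader}. The remaining states are the \emph{transit states} $g,g_0,g_1,h$, a state $d$ for discarded tokens, and $f$ and $\bot$.

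Let $Z=C\cup\{d\}$. In the following table $k\in\{0,1\}$, and $\ell\neq\ell_e$ is a location with instruction $(x,y,\ell',\ell'')$.

\begin{center}
\begin{tabular}{l|l|l}
Action & Moves & Keeps\\\hline
$\act{toss}$ & $r,g\mapsto r\oplus g$ & \\
$\act{call}$ & $g\mapsto g_0\mid g_1$ & $r$\\
$\act{lead}_k$ & $g_k\mapsto\ell_0$ & $r$\\\hline
$\act{zero}_\ell$ & $\ell\mapsto\ell''$ & $Z\setminus\{x\}$\\
$\act{draw}_\ell$ & $x,g\mapsto x\oplus g$ & $\ell$ and $Z\setminus\{x\}$\\
$\act{offer}_\ell$ & $\ell\mapsto\ell^?$;\quad $g\mapsto g_0\mid g_1$ & $Z$\\
$\act{ask}_{\ell,k}$ & $\ell^?\mapsto\ell^+\mid\ell^-$;\quad $g_k\mapsto h$ & $Z$\\
$\act{take}_\ell$ & $\ell^+\mapsto\ell'$;\quad $h\mapsto y$ & $Z$\\
$\act{drop}_\ell$ & $\ell^-\mapsto\ell_0$;\quad $h\mapsto d$;\quad $z\mapsto r$ for $z\in C$ & $d$\\\hline
$\act{end}$ & $\ell_e\mapsto f$;\quad $z\mapsto r$ for $z\in Z$ &
\end{tabular}
\end{center}

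A leader \emph{accepts} by moving to $\ell^+$ and \emph{passes} by moving to $\ell^-$. Note that no action is defined at both $g_0$ and $g_1$, and none at both $\ell^+$ and $\ell^-$. We denote by $\G'_\M$ the variant in which the move $g\mapsto g_0\mid g_1$ is replaced by $g\mapsto g_0\oplus g_1$, in $\act{call}$ and in $\act{offer}_\ell$.

Only a leader can reach $f$, so player~$1$ has to elect one, using the first three actions. He cannot elect or offer two tokens at once, because they could be split between $g_0$ and $g_1$. The difficulty is to make him move at least one token, since an action that is safe with a token in $g$ is also safe without it. This is the purpose of passing.

\para{Why passing is needed, and why it must have a price.}
Consider the machine with instructions
\[
\ell_0:(r,s,\ell_1,\ell_e),\qquad\ell_1:(r,s,\ell_e,\ell_2),\qquad\ell_2:(s,r,\ell_0,\ell_0).
\]
It stops on input $0$, and on input $1$ it moves its unit back and forth forever. Take two tokens, one of which has become the leader. If the leader always accepts, then player~$1$ makes an empty offer at $\ell_1$ and obtains the exit. If the leader always passes, then the other token is discarded at the first real offer, and $\act{zero}_{\ell_0}$ leads to the exit. But if the leader accepts exactly the real offers, then the other token is recycled forever and player~$1$ never wins.

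The next two lemmas show that this is the general picture.

\begin{lemma}\label{lem:win}
If $\M$ stops on all inputs $m<N$, then player~$1$ has a pure strategy that is almost-sure winning against a global adversary, in $\G_\M^N$ and in $(\G'_\M)^N$.
\end{lemma}

\begin{proof}
The strategy proceeds in phases. A phase starts with $n\geq1$ tokens in $r$ and all other tokens in $f$. Player~$1$ repeats $\act{toss}$ until exactly one token is in $g$. He then plays $\act{call}$, followed by $\act{lead}_k$, where $g_k$ is the state of that token. There is now one leader in $\ell_0$, and there are $n-1$ tokens in $r$.

When the leader is in $\ell\neq\ell_e$ with instruction $(x,y,\ell',\ell'')$ and the transit states are empty, player~$1$ does the following. If $x$ is empty, he plays $\act{zero}_\ell$. Otherwise he repeats $\act{draw}_\ell$ until exactly one token is in $g$. He then plays $\act{offer}_\ell$ and $\act{ask}_{\ell,k}$, where $g_k$ is the state of the offered token. Finally he plays $\act{take}_\ell$ if the leader accepts, and $\act{drop}_\ell$ if it passes. In all cases the transit states are empty again, and no token has entered $\bot$.

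After $\act{zero}_\ell$ or $\act{take}_\ell$, the leader and the counters have performed one step of $\M$. After $\act{drop}_\ell$, the number $m$ of tokens in the counters has decreased by one, and $\M$ is restarted on input $m-1$. Hence there are at most $n-1$ passes in the phase. Since $\M$ stops on each of the inputs $0,\dots,n-1$, the leader reaches $\ell_e$ after a bounded number of steps of $\M$. Player~$1$ then plays $\act{end}$, which leaves $n-1$ tokens in $r$ and all others in $f$.

Each $\act{toss}$ or $\act{draw}_\ell$ played by this strategy puts exactly one token in $g$ with probability at least $2^{-N}$, whatever player~$2$ does. So all repetitions terminate almost surely, and $f^N$ is reached after $N$ phases.
\end{proof}

For the converse, it is convenient to let histories start in any configuration of $(C\cup\{g\})^N$. Such a history is \emph{regular} if
\begin{enumerate}
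\item[(R1)] no token enters $\bot$;
\item[(R2)] $\act{call}$ and $\act{offer}_\ell$ are played only when $g$ holds at most one token;
\item[(R3)] when $\act{ask}_{\ell,k}$ is played, a leader accepts if and only if $g_0$ or $g_1$ holds a token.
\end{enumerate}

\begin{lemma}\label{lem:regular}
If $\M$ does not stop on input $N-1$, then no token enters $f$ along a regular history of $\G_\M^N$ or of $(\G'_\M)^N$.
\end{lemma}

\begin{proof}
The state $f$ is entered only from $\ell_e$. So consider the first round in which a token enters a leader state. The action of that round is some $\act{lead}_k$, and by (R1) every token is in $r$ or in $g_k$ when it is played. No action keeps $g_k$, and $g_k$ is entered only from $g$, by $\act{call}$ or an offer. By (R2), exactly one token is in $g_k$. After this round there is one leader in $\ell_0$, and there are $N-1$ tokens in $r$.

We claim that from then on there is a configuration $(\ell,\nu)$ in the run of $\M$ on input $N-1$, with $\nu:C\to\mathbb N$, such that the following holds. Note that $\ell\neq\ell_e$, and let $(x,y,\ell',\ell'')$ be the instruction of $\ell$. There is exactly one leader, and all other tokens are in counters or in transit states. Each counter $z$ holds $\nu(z)$ tokens, provided that the tokens in transit are counted as being in $x$. Moreover, one of these cases applies:
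\begin{enumerate}
\item[(a)] the leader is in $\ell$, and all tokens in transit are in $g$;
\item[(b)] the leader is in $\ell^?$, and at most one token is in transit, in $g_0$ or $g_1$;
\item[(c)] the leader is in $\ell^+$, and exactly one token is in transit, in $h$;
\item[(d)] the leader is in $\ell^-$, and no token is in transit.
\end{enumerate}
Case (a) holds just after the election. By (R1), every subsequent action is defined at the state of the leader, which leaves the following possibilities.

In case (a), the action $\act{draw}_\ell$ preserves (a) and $(\ell,\nu)$, and $\act{offer}_\ell$ leads to (b) by (R2). The action $\act{zero}_\ell$ is undefined at $x$ and at $g$. It can therefore be played only if $\nu(x)=0$, and it leads to (a) with the next configuration $(\ell'',\nu)$ of the run.

In case (b), the action is some $\act{ask}_{\ell,k}$. By (R1) and (R3), it leads to (c) if a token is in transit, and to (d) otherwise.

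In case (c), we have $\nu(x)\geq1$ and the action is $\act{take}_\ell$. It moves the token in $h$ to $y$ and the leader to $\ell'$, and so leads to (a) with the next configuration of the run.

In case (d), the action is $\act{drop}_\ell$. As $h$ is empty, no token is discarded, and we obtain (a) with the initial configuration of the run.

This proves the claim, and in particular no token enters $f$.
\end{proof}

\begin{lemma}\label{lem:spoil}
Suppose that $\M$ does not stop on input $N-1$. Then player~$2$ has a pure strategy that surely spoils in $\G_\M^N$. In $(\G'_\M)^N$ she has a pure uniform strategy against which every strategy of player~$1$ reaches $f^N$ with probability less than~$1$.
\end{lemma}

\begin{proof}
In $\G_\M^N$, player~$2$ moves the leaders as prescribed by (R3). If $\act{call}$ or an offer is played with at least two tokens in $g$, she sends one of them to $g_0$ and another to $g_1$, so that the next action sends a token to $\bot$. A play that reaches $f^N$ never visits $\bot$. All its prefixes would thus be regular, in contradiction with Lemma~\ref{lem:regular}.

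In $(\G'_\M)^N$, her only choice is between accepting and passing. She follows (R3), which is a uniform strategy. If $\act{call}$ or an offer is played with at least two tokens in $g$, then with probability at least $1/2$ both $g_0$ and $g_1$ become occupied, and $\bot$ is visited. So if $\bot$ is visited with probability~$0$, then all histories of positive probability are regular, and $f^N$ is reached with probability~$0$. If $\bot$ is visited with positive probability, then $f^N$ is reached with probability less than~$1$.
\end{proof}

Lemmas~\ref{lem:win} and~\ref{lem:spoil} determine the size of the smallest spoiling team in $\G_\M$. It is one more than the least input on which $\M$ does not stop.

For a fixed $N$ and a global or uniform adversary, $\G^N$ is a finite turn-based stochastic game with perfect information. Almost-sure and positive reachability are decidable in such games~\cite{AHK07}, so the corresponding control problems are in $\Pi^0_1$. Applying Lemmas~\ref{lem:machine}, \ref{lem:win}, and~\ref{lem:spoil} to $\G'_\M$ gives the following.

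\begin{theorem}\label{thm:uniform}
The almost-sure control problem for uniform adversaries is $\Pi^0_1$-complete.
\end{theorem}

\subsection{One coin and one choice}

The same lemmas, applied to $\G_\M$, give undecidability for global adversaries. We now strengthen this result. A game is \emph{minimal} if one pair in $Q\times A$ has a move $p\mapsto q\oplus q'$, one other pair has a move $p\mapsto q\mid q'$, and all remaining pairs have deterministic moves $p\mapsto q$.

The idea is to send all tokens that need a coin or a choice to one shared state, while the other tokens remember which action is in progress. In $\G_\M$, call $\act{toss}$ and $\act{draw}_\ell$ the \emph{coin actions}, and call $\act{call}$, $\act{offer}_\ell$, and $\act{ask}_{\ell,k}$ the \emph{choice actions}. Each such action $a$ has a set $S_a$ of branching states, all with the same two successors $o_0(a)$ and $o_1(a)$. We use two facts, which can be read off the table:
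\begin{itemize}
\item for a coin action, $o_0(a)$ and $o_1(a)$ belong to $C\cup\{g\}$;
\item for a choice action, no action is defined at both $o_0(a)$ and $o_1(a)$.
\end{itemize}

The game $\hat\G_\M$ has additional states $\kappa,\kappa_0,\kappa_1,\chi,\chi_0,\chi_1$, and states $(q,a,1)$ and $(q,a,2)$ for every state $q$ and every coin or choice action $a$. Each coin action $a$ is replaced by two actions $a^{\rm in}$ and $a^{\rm out}$, and there is one new action $\act{flip}$, shared by all coin actions:
\begin{center}
\begin{tabular}{l|l}
$a^{\rm in}$ & $p\mapsto\kappa$ for $p\in S_a$;\quad $p\mapsto(q,a,1)$ if $a$ moves $p\neq f$ deterministically to $q\neq\bot$\\
$\act{flip}$ & $\kappa\mapsto\kappa_0\oplus\kappa_1$;\quad $(q,a,1)\mapsto(q,a,2)$ for all coin actions $a$\\
$a^{\rm out}$ & $\kappa_k\mapsto o_k(a)$;\quad $(q,a,2)\mapsto q$
\end{tabular}
\end{center}
Choice actions are replaced in the same way, using $\chi,\chi_0,\chi_1$ and a new action $\act{choose}$ with the move $\chi\mapsto\chi_0\mid\chi_1$. The other actions are unchanged, and are undefined at the new states. The game $\hat\G_\M$ is minimal.

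\begin{lemma}\label{lem:minimal}
If $\M$ stops on all inputs $m<N$, then player~$1$ has a pure almost-sure winning strategy in $\hat\G_\M^N$. If $N\geq2$ and $\M$ does not stop on input $N-1$, then player~$2$ has a pure strategy that surely spoils in $\hat\G_\M^N$.
\end{lemma}

\begin{proof}
For a coin action $a$, the sequence $a^{\rm in}\,\act{flip}\,a^{\rm out}$ has the same effect as $a$. For a choice action $a$, so has $a^{\rm in}\,\act{choose}\,a^{\rm out}$. The first claim thus follows from Lemma~\ref{lem:win}.

For the second claim, player~$2$ acts as follows at $\act{choose}$. If $\chi$ holds at least two tokens, she sends one to $\chi_0$ and another to $\chi_1$. If it holds one token and the previous action was $\act{ask}_{\ell,k}^{\rm in}$, she accepts or passes as (R3) prescribes for the configuration before that action. Her other choices are arbitrary.

Consider a compatible play that never visits $\bot$. We show that no token enters $f$. Up to the first such entry, the actions form a sequence of unchanged actions and of blocks $a^{\rm in}\,\act{flip}\,\tilde a^{\rm out}$ or $a^{\rm in}\,\act{choose}\,\tilde a^{\rm out}$, where $a$ and $\tilde a$ are of the same kind. Indeed, any other continuation of $a^{\rm in}$ is undefined at the states occupied by the tokens.

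Call a block \emph{mismatched} if $\tilde a\neq a$. Since $\tilde a^{\rm out}$ is then undefined at every state $(q,a,2)$, all $N$ tokens are in $S_a$ at the start of a mismatched block. In no choice block can $\chi$ hold two tokens, as they would be separated and the first action after the block would send one of them to $\bot$. Because $N\geq2$, every mismatched block is therefore a coin block, and it ends in a configuration of $(C\cup\{g\})^N$.

Cut the play at the mismatched blocks, and contract each remaining block to a single action. Each piece is a history of $\G_\M^N$ starting in $(C\cup\{g\})^N$. It satisfies (R1) by assumption, (R2) because $\chi$ never holds two tokens, and (R3) by the choice of the strategy. By Lemma~\ref{lem:regular}, no token enters $f$.
\end{proof}

\begin{theorem}\label{thm:main}
For global adversaries, the almost-sure and the positive control problems are $\Pi^0_1$-complete, already for minimal games. More precisely, from a two-counter machine $P$ one can compute a minimal game $\G$ such that:
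\begin{itemize}
\item if $P$ does not halt, then player~$1$ is almost-sure winning in $\G^N$ for all $N$;
\item if $P$ halts, then player~$2$ surely spoils in $\G^N$ for all sufficiently large $N$.
\end{itemize}
\end{theorem}

\begin{proof}
Take $\G=\hat\G_\M$ for the machine $\M$ of Lemma~\ref{lem:machine}, and apply Lemma~\ref{lem:minimal}. Membership in $\Pi^0_1$ was shown in Section~\ref{sec:global}.
\end{proof}

Two consequences are immediate. First, in the negative instances, the least $N$ for which player~$1$ is not winning is not bounded by any computable function of the size of the game. Otherwise we could decide the problem by solving finitely many finite games. Second, consider the infimum over $N$ of the optimal winning probability in $\G^N$. It is $1$ or $0$ in our instances, so no algorithm approximates it with error less than $1/2$.

\subsection{Local adversaries}

A local adversary cannot apply (R3), because the leader does not see whether an offer is real. We keep the overall scheme, in which a leader is released only after the other tokens have been dealt with one at a time, but we replace the counter machine by a test that involves two tokens.

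A \emph{tile system} consists of a finite nonempty set $T$ and relations $H,V\subseteq T^2$. A \emph{tiling} of a set of positions in $\{1,2,\dots\}^2$ is a map $\theta$ to $T$ such that $(\theta(i,j),\theta(i+1,j))\in H$ and $(\theta(i,j),\theta(i,j+1))\in V$ whenever both positions are in the set. By compactness, the quadrant has a tiling if and only if every square $\{1,\dots,K\}^2$ has one. This property is undecidable~\cite{Ber66}.

In a \emph{session}, the leader and a second token, the \emph{probe}, each draw a position at random, and player~$2$ must then name a tile for each of them. The probe is discarded if the two tiles reveal an error. Player~$1$ has to ensure that the positions are equal or adjacent, without disclosing them through his actions. We enforce this by random audits.

\para{Positions.}
A \emph{status} is a pair $u=(u_1,u_2)\in\{0,1,2,3\}^2$, initially $\mathbf 0=(0,0)$. In one \emph{update}, the two components change independently according to
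\[
0\mapsto0\oplus1,\qquad1\mapsto2,\qquad2\mapsto3,\qquad3\mapsto2.
\]
If the first component leaves $0$ at the $i$-th update and the second at the $j$-th update, then the \emph{position} is $(i,j)$. A pair $(u,v)$ of statuses is \emph{legal} if, for $k=1,2$,
\[
u_k=v_k\quad\text{or}\quad(u_k,v_k)\in\{(1,0),(2,1),(3,2),(2,3)\}.
\]

\begin{lemma}\label{lem:positions}
Suppose that two statuses are updated together from $\mathbf 0$, and end as $u$ and $v$ with no zero component and with positions $p$ and $p'$. The pair is legal after every update if and only if $p'-p\in\{0,1\}^2$. In that case $u_k=v_k$ if and only if $p_k=p'_k$.
\end{lemma}

\begin{proof}
Fix a component $k$. If $p'_k=p_k$, then the two values are always equal. If $p'_k=p_k+1$, then from update $p_k$ on they are $(1,0),(2,1),(3,2),(2,3),(3,2),\dots$, and these pairs are allowed and unequal.

Conversely, suppose that the pair is always legal. Just before update $p'_k$ the second value is $0$, so the first is $0$ or $1$. Just after it the second value is $1$, so the first is $1$ or $2$. Hence the first value left $0$ at update $p'_k$ or at update $p'_k-1$.
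\end{proof}

A tuple $(u,t,v,t')$ with $t,t'\in T$ is \emph{faulty} if $u$ and $v$ have no zero component and one of the following holds:
\begin{itemize}
\item $u=v$ and $t\neq t'$;
\item $u_1\neq v_1$, $u_2=v_2$, and $(t,t')\notin H$;
\item $u_1=v_1$, $u_2\neq v_2$, and $(t,t')\notin V$.
\end{itemize}

\para{The game $\G_T$.}
The states are $r$ (initial), $g,g_0,g_1,d,f,\bot$, the leader states $\lambda,[u],[u]^?,[u]^!,[u,t]$, and the probe states $\langle u\rangle,\langle u,t\rangle$, for all statuses $u$ and tiles $t$. The actions of player~$2$ are the tiles. In the table, $u^+$ is a random update of $u$, and $b$ is the action of player~$2$ for the token concerned.

\begin{center}
\begin{tabular}{l|l|l}
Action & Moves & Keeps\\\hline
$\act{toss}$ & $r,g\mapsto r\oplus g$ & $\lambda,d$\\
$\act{call}$ & $g\mapsto g_0\oplus g_1$ & $r$\\
$\act{lead}_k$ & $g_k\mapsto\lambda$ & $r$\\
$\act{end}$ & $\lambda\mapsto f$;\quad $d\mapsto r$ & \\\hline
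$\act{open}$ & $\lambda\mapsto[\mathbf 0]$;\quad $g\mapsto\langle\mathbf 0\rangle$ & $r,d$\\
$\act{step}$ & $[u]\mapsto[u^+]^?$;\quad $\langle v\rangle\mapsto\langle v^+\rangle$ & $r,d$\\
$\act{go}$ & $[u]^?\mapsto[u]\oplus[u]^!$ & $r,d$, all $\langle v\rangle$\\
$\act{show}_{u,v}$, for $(u,v)$ legal & $[u]^!\mapsto\lambda$;\quad $\langle v\rangle\mapsto r$ & $r,d$\\
$\act{ask}$ & $[u]\mapsto[u,b]$;\quad $\langle v\rangle\mapsto\langle v,b\rangle$ & $r,d$\\
$\act{expose}_{u,t,v,t'}$, for $(u,t,v,t')$ faulty & $[u,t]\mapsto\lambda$;\quad $\langle v,t'\rangle\mapsto d$ & $r,d$\\
$\act{abort}$ & $[u]^?,[u,t]\mapsto\lambda$;\quad $\langle v\rangle,\langle v,t\rangle\mapsto r$ & $r,d$
\end{tabular}
\end{center}

A move to a state $[u]^!$ is an \emph{audit}. The only actions defined at $[u]^!$ are the actions $\act{show}_{u,v}$.

\begin{lemma}\label{lem:no-tiling}
If the quadrant has no tiling, then player~$1$ is almost-sure winning in $\G_T^N$ against a local adversary, for all $N$.
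\end{lemma}

\begin{proof}
Fix $K$ such that the square $S=\{1,\dots,K\}^2$ has no tiling. Player~$1$ elects one leader as in Lemma~\ref{lem:win}. As long as some token is in $r$, he repeats $\act{toss}$ until exactly one token is in $g$, plays $\act{open}$, and runs a session. When $r$ is empty he plays $\act{end}$, and starts again with the tokens that are not yet in $f$.

In a session he does the following $K$ times. He plays $\act{step}$. If the pair of statuses of the leader and the probe is not legal, he ends the session with $\act{abort}$. Otherwise he plays $\act{go}$, and in case of an audit he ends the session with the matching action $\act{show}_{u,v}$. If the session has not ended after these $K$ iterations, he plays $\act{ask}$. He then plays the matching $\act{expose}$ action if the resulting tuple is faulty, and $\act{abort}$ otherwise.

No token ever enters $\bot$. After a session the leader is in $\lambda$, and the probe is in $r$ or in $d$. It therefore suffices to show that, given any history up to the start of a session, the probe ends in $d$ with probability at least $2^{-5K}|T|^{-2}$.

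Fix such a history and the local strategies of the two tokens. For $p,p'\in S$ with $p'-p\in\{0,1\}^2$, let $E(p,p')$ be the event that the session reaches $\act{ask}$ with the leader at position $p$ and the probe at position $p'$. By Lemma~\ref{lem:positions}, this event occurs as soon as at most $4K$ coins for the statuses and $K$ coins for the audits have prescribed outcomes. Its probability is thus at least $2^{-5K}$.

On $E(p,p')$, the actions of the session are $(\act{step}\ \act{go})^K\act{ask}$, whatever $p$ and $p'$ are. So the local history of the leader depends only on $p$, and that of the probe only on $p'$. Let $\theta_1(p)$ and $\theta_2(p')$ be most likely tiles under the two local strategies at these histories.

If $\theta_1(p)\neq\theta_2(p)$ for some $p\in S$, take $p'=p$. Otherwise $\theta_1=\theta_2$. This map is not a tiling of $S$, so it violates $H$ at some $p$ and $p'=p+(1,0)$, or it violates $V$ at some $p$ and $p'=p+(0,1)$. In each case, given $E(p,p')$, the tiles $\theta_1(p)$ and $\theta_2(p')$ are chosen with probability at least $|T|^{-2}$. The resulting tuple is faulty by Lemma~\ref{lem:positions}, and the probe is sent to $d$.
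\end{proof}

\begin{lemma}\label{lem:tiling}
If the quadrant has a tiling, then player~$1$ is not almost-sure winning in $\G_T^2$ against a local adversary.
\end{lemma}

\begin{proof}
Let $\theta$ be a tiling. At $\act{ask}$, each of the two tokens plays $\theta(p)$, where $p$ is its position since the last $\act{open}$. If its status has a zero component, or it is not in a session, it plays an arbitrary tile. This strategy is local.

Suppose that player~$1$ reaches $f^2$ with probability~$1$ against it. Then $\bot$ is visited with probability~$0$. Take a history of positive probability that ends when a token first enters $f$.

In this history $\act{call}$ is never played with both tokens in $g$, since they would be separated with probability $1/2$, forcing a visit to $\bot$. So when the first leader is elected, the other token is in $r$. No second leader can be elected while the first is present, because $\act{lead}_k$ is undefined at leader states. The last action of the history is $\act{end}$, and it requires the other token to be in $d$. Hence some action $\act{expose}_{u,t,v,t'}$ is played after the election, with the leader in $[u,t]$ and the other token in $\langle v,t'\rangle$.

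Consider the last $\act{open}$ before this action. Probe states are entered from outside only by $\act{open}$, and $\act{open}$ is undefined at probe states. So the other token became a probe at this very action, and both statuses were then $\mathbf 0$. The leader does not return to $\lambda$ before the $\act{expose}$ action, so the actions in between are $(\act{step}\ \act{go})^j\act{ask}$ for some $j$.

The pair of statuses is legal at each of these actions $\act{go}$. Otherwise an audit would occur with probability $1/2$, and every action would then send the leader or the probe to $\bot$. By Lemma~\ref{lem:positions}, the positions $p$ and $p'$ satisfy $p'-p\in\{0,1\}^2$, with $p_k=p'_k$ exactly when $u_k=v_k$. Since $t=\theta(p)$ and $t'=\theta(p')$, and $\theta$ is a tiling, the tuple $(u,t,v,t')$ is not faulty. This is a contradiction.
\end{proof}

Lemmas~\ref{lem:no-tiling} and~\ref{lem:tiling} give the last entry of the table.

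\begin{theorem}\label{thm:local}
The almost-sure control problem for local adversaries is undecidable. It is also undecidable whether player~$1$ is almost-sure winning against a local adversary in $\G^2$.
\end{theorem}

\section{Conclusion}

Population control is decidable with an adversary and decidable with randomness, but one transition of each kind makes it undecidable. The two ingredients play different roles. Randomness lets the controller isolate a token, and the adversary's right to pass makes it useless for him to pretend that he has done so. In the substitution game of~\cite{Doy22}, a limit on passing bounds the size of a spoiling team. When passes are paid for with members of the team, that size is no longer computably bounded.

The exact complexity of positive winning against a local adversary remains open, between EXPTIME and 2EXPTIME. Our reductions also rely on a controller who can tell one token from two. It would be interesting to know whether decidability returns when he observes the population only approximately, as he would in biological applications.

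\begin{thebibliography}{BDG{\etalchar{+}}19}
\providecommand{\etalchar}[1]{$^{#1}$}

\bibitem[AAE08]{AAE08}
D.~Angluin, J.~Aspnes, and D.~Eisenstat. Fast computation by population protocols with a leader. \emph{Distributed Computing}, 21(3), 2008.

\bibitem[AHK07]{AHK07}
L.~de Alfaro, T.~A. Henzinger, and O.~Kupferman. Concurrent reachability games. \emph{Theoretical Computer Science}, 386(3), 2007.

\bibitem[BDG$^+$19]{BDG19}
N.~Bertrand, M.~Dewaskar, B.~Genest, H.~Gimbert, and A.~A. Godbole. Controlling a population. \emph{Logical Methods in Computer Science}, 15(3), 2019.

\bibitem[Ber66]{Ber66}
R.~Berger. The undecidability of the domino problem. \emph{Memoirs of the American Mathematical Society}, 66, 1966.

\bibitem[CFO21]{CFO21}
T.~Colcombet, N.~Fijalkow, and P.~Ohlmann. Controlling a random population. \emph{Logical Methods in Computer Science}, 17(4), 2021.

\bibitem[Doy22]{Doy22}
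L.~Doyen. Stochastic games with synchronizing objectives. arXiv:2202.12767, 2022.

\bibitem[GMT24]{GMT24}
H.~Gimbert, C.~Mascle, and P.~Totzke. Optimally controlling a random population. arXiv:2411.15181.

\bibitem[HIK26]{HIK26}
E.~Hazard, O.~Idir, and D.~Kuperberg. Explorable parity automata. \emph{Logical Methods in Computer Science}, 22(4), 2026.

\bibitem[May03]{May03}
R.~Mayr. Undecidable problems in unreliable computations. \emph{Theoretical Computer Science}, 297, 2003.

\bibitem[Min67]{Min67}
M.~L. Minsky. \emph{Computation: Finite and Infinite Machines}. Prentice-Hall, 1967.

\bibitem[MST19]{MST19}
C.~Mascle, M.~Shirmohammadi, and P.~Totzke. Controlling a random population is EXPTIME-hard. arXiv preprint, 2019.

\bibitem[PR79]{PR79}
G.~L. Peterson and J.~H. Reif. Multiple-person alternation. In \emph{Proc.\ of FOCS}, 1979.

\bibitem[PR90]{PR90}
A.~Pnueli and R.~Rosner. Distributed reactive systems are hard to synthesize. In \emph{Proc.\ of FOCS}, 1990.

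\end{thebibliography}
\end{document}
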